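\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\swapnumbers
\newtheoremstyle{stated}{\medskipamount}{\medskipamount}{\itshape}{}{\scshape}{.---}{ }{}
\theoremstyle{stated}
\newtheorem*{main}{Theorem 1}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{lemma}\textsc{\thelemma\ #1.}\ \ignorespaces}
\newenvironment{dem}{\par\noindent\textsc{Proof.}---\ \ignorespaces}{\hfill$\square$\par\medskip}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ot}{\otimes}

\title{\bf Loops of simplicial modules and\\ Hochschild homology at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
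\maketitle

\noindent\textsc{Abstract.}
{\it We give a short proof of the theorem of Kassel and Wambst that computes
Hochschild homology at a primitive $N$-th root of unity. Passing from a simplicial
module to its module of loops lowers the degree of the $p$-th homology group by $p$
and exchanges $p$ with $N-p$. The theorem follows by repeating this step.}

\medskip
\noindent\textsc{Mathematics Subject Classification (2020):} 16E40, 18G31, 18G35

\medskip
\noindent\textsc{Key Words:}
{\it $N$-complex, Hochschild homology, simplicial module, d\'ecalage}

\bigskip\bigskip

\noindent
The signs in the Hochschild boundary can be traded for the powers of a root of
unity, and the usual homology can still be read off from the result. This was proved by
Kassel and Wambst \cite{KW}. We show here that it is a case of dimension shifting.

Let $A$ be an associative unital algebra over a commutative ring $k$, let $q\in k$,
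and let $N\ge 2$. On the modules $C_n(A)=A^{\ot(n+1)}$, taken to be zero for $n<0$,
consider the operator of degree $-1$
\begin{equation}\label{eq:b}
b(a_0\ot\cdots\ot a_n)=\sum_{i=0}^{n-1}q^i\,a_0\ot\cdots\ot a_ia_{i+1}\ot\cdots\ot a_n
+q^n\,a_na_0\ot a_1\ot\cdots\ot a_{n-1}.
\end{equation}
For $q=-1$ its homology is the Hochschild homology $HH_*(A)$. Whenever $b^N=0$,
one sets, for $0<p<N$,
\begin{equation}\label{eq:HH}
{}_pHH_n(A)=\frac{\Ker\bigl(b^p:C_n(A)\to C_{n-p}(A)\bigr)}{b^{N-p}\,C_{n+N-p}(A)}.
\end{equation}

\begin{main}
{\rm(Kassel--Wambst)} Assume either that

{\rm(a)} $q\neq1$ is a primitive $N$-th root of unity, or that

{\rm(b)} $q=1$, the integer $N$ is prime, and $A$ is an algebra over $\ZZ/N\ZZ$.

\noindent
Then $b^N=0$, and for $n\ge0$ and $0<p<N$ there are isomorphisms, natural in $A$,
\[
{}_pHH_n(A)\cong
\begin{cases}
HH_{2(n-p+1)/N}(A)&\text{if } n+1\equiv p \pmod N,\\
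HH_{(2n+2-N)/N}(A)&\text{if } n+1\equiv 0 \pmod N,\\
0&\text{otherwise.}
\end{cases}
\]
\end{main}

Over a field, ``primitive'' has its usual meaning. Over a general ring it means
condition (H) below, as in \cite[\S5]{KW}. Remark~\ref{sharp} shows that no weaker
condition would do.

The proof uses the classical loop functor $\Omega$ on augmented simplicial modules.
This functor depends neither on $N$ nor on $q$. In \S2 we obtain, from one short
exact sequence, the isomorphism
\begin{equation}\label{eq:intro}
{}_pH_n(X)\cong{}_{N-p}H_{n-p}(\Omega X)\qquad(n\ge0).
\end{equation}
Applied repeatedly, it lowers the degree by $p,\,N-p,\,p,\dots$ in turn. Either the degree
jumps over $-1$ and the group is zero, or it lands on $-1$, where the group is the same
for all $N$, $q$ and $p$. This accounts for the three cases of the theorem together.
The only result we take for granted is the long exact homology sequence of ordinary
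chain complexes.

Groups of this kind go back to Mayer \cite{May}, whose groups were identified with the
classical ones by Spanier \cite{Spa}. Kapranov \cite{Kap} introduced the operator
$\sum q^id_i$ for simplicial sets, and Dubois-Violette \cite{Dub1} announced a
cohomological analogue of Theorem~1. The proof in \cite{KW} builds $N$-resolutions and
functors ${}_p\mathrm{Tor}$ in relative homological algebra. It contracts a bar resolution
by an identity in the $q$-Weyl algebra, and it gets the vanishing from exact hexagons
relating different values of $p$. Dubois-Violette \cite{Dub2} extended the theorem to all
simplicial and cosimplicial modules. He constructs two infinite families of auxiliary
differentials and comparison maps between the resulting complexes, and then proves that these maps
are isomorphisms in homology. His survey \cite{Dub3} singles that proof out as a difficult one.
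The argument below needs none of these constructions, nor the Dold--Kan correspondence,
and it also applies to every simplicial module.

The ingredients are not new, although all are proved here. Lemma~\ref{connect} is a case
of \cite[Lemme~1.8]{KW}. The criterion in Lemma~\ref{criterion} is that of
\cite[Lemma~2]{Dub1}. It is derived in \cite{KW} and \cite{Dub2} from an explicit
homotopy, which we replace by a short induction. Lemma~\ref{paths} corresponds to
\cite[Proposition~0.2]{Kap} and \cite[Proposition~5.2]{KW}, and the operator $\delta$ of \S2
is, up to reversing the order of the faces, one of the auxiliary differentials of \cite{KW}
and \cite{Dub2}. Path and loop objects are standard \cite[\S8.3]{Wei}. The change of indices in
\eqref{eq:intro} is the one produced by suspension in the homotopy category of
$N$-complexes \cite{IKM}. Our contribution is to apply the acyclicity to the path object of an
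arbitrary simplicial module and to iterate the resulting isomorphism \eqref{eq:intro}.
We know of no earlier proof along these lines, but we have not been able to consult
the related paper \cite{Wam} or the last part of the proof in \cite{Dub2}.

\medskip
\noindent\textsc{Conventions and Notation.}
Modules and maps are $k$-linear, and $p$ is always an integer with $0<p<N$.
We write $[r]=1+q+\cdots+q^{r-1}$. Until Proposition~\ref{general} inclusive, we assume
\begin{equation}\tag{H}
[N]=0,\qquad\text{and }[r]\text{ is invertible in $k$ for }0<r<N.
\end{equation}
The pair $(N,q)=(2,-1)$ satisfies (H) in every ring. Everything we prove therefore applies to
ordinary homology as well.

\section{Acyclic $N$-complexes}

\para{Definitions}
An \emph{$N$-complex} is a $\ZZ$-graded module $E$ with an endomorphism $d$ of degree $-1$
such that $d^N=0$. Its homology groups are
\[
{}_pH_n(E)=\Ker(d^p:E_n\to E_{n-p})\big/d^{N-p}E_{n+N-p}.
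\]
It is \emph{acyclic} if they all vanish.

\begin{lemma}\label{connect}
Let $0\to K\to E\to F\to0$ be an exact sequence of $N$-complexes with $E$ acyclic. Then there
are natural isomorphisms ${}_pH_n(F)\cong{}_{N-p}H_{n-p}(K)$ for all $n\in\ZZ$.
\end{lemma}

\begin{dem}
Fix $n$ and $p$, and form the ordinary complex
\[
\cdots\longrightarrow E_{n+N-p}\xrightarrow{\,d^{N-p}\,}E_n\xrightarrow{\ d^p\ }
E_{n-p}\xrightarrow{\,d^{N-p}\,}E_{n-N}\longrightarrow\cdots.
\]
Its homology is ${}_pH_n(E)$ at $E_n$ and ${}_{N-p}H_{n-p}(E)$ at $E_{n-p}$.
Doing the same with $K$ and $F$ gives a short exact sequence of ordinary complexes whose middle
term is exact. Its connecting map is the required isomorphism.
\end{dem}

\begin{lemma}\label{criterion}
Let $\delta$ and $s$ be endomorphisms of degrees $-1$ and $+1$ of a graded module $E$, such that
$\delta s=\id+q\,s\delta$. Then
\begin{equation}\label{eq:comm}
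\delta^rs=q^r\,s\delta^r+[r]\,\delta^{r-1}\qquad(r\ge1).
\end{equation}
If moreover $\delta^N=0$, then $(E,\delta)$ is acyclic.
\end{lemma}

\begin{dem}
Formula \eqref{eq:comm} follows by induction: apply $\delta$ on the left and use
$[r]+q^r=[r+1]$.

Next we show that $\Ker\delta^r\subset\Img\delta$ for $0\le r<N$. This is clear for $r=0$.
If $0<r<N$ and $\delta^rx=0$, then \eqref{eq:comm} gives
\[
\delta^{r-1}\bigl(x-[r]^{-1}\delta sx\bigr)=0.
\]
By induction $x-[r]^{-1}\delta sx$ lies in $\Img\delta$, and hence so does $x$.

It follows that $\Ker\delta^r=\delta(\Ker\delta^{r+1})$ for $r<N$. Taking $r=p,\dots,N-1$
in turn, we get $\Ker\delta^p=\delta^{N-p}(\Ker\delta^N)$, which is $\Img\delta^{N-p}$
when $\delta^N=0$.
\end{dem}

\section{Paths and loops}

\para{Augmented Simplicial Modules}
An \emph{augmented simplicial module} $X$ consists of modules $X_n$ for $n\ge-1$,
with faces $d_i:X_n\to X_{n-1}$ and degeneracies $s_i:X_n\to X_{n+1}$ for $0\le i\le n$,
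subject to
\[
d_id_j=d_{j-1}d_i\ \ (i<j),\qquad s_is_j=s_{j+1}s_i\ \ (i\le j),\qquad
d_is_j=\begin{cases}s_{j-1}d_i&(i<j),\\ \id&(i=j,\,j+1),\\ s_jd_{i-1}&(i>j+1).\end{cases}
\]
We put $X_n=0$ for $n<-1$. A simplicial module is the case $X_{-1}=0$.
Define $b=\sum_{i=0}^nq^id_i$ on $X_n$. For $q=-1$ this is the usual boundary, and we denote its
homology by $H_n(X)$. In particular $H_{-1}(X)=X_{-1}/d_0X_0$.

\para{The Functors $P$ and $\Omega$}
The \emph{path module}, or d\'ecalage, of $X$ is the augmented simplicial module $PX$ with
$(PX)_n=X_{n+1}$ for $n\ge-1$, whose $i$-th face is $d_{i+1}$ and whose $i$-th degeneracy is $s_{i+1}$.
We write $\delta$ for the operator $b$ of $PX$, so that $\delta=\sum_{i=0}^nq^id_{i+1}$ on $(PX)_n$.

The two maps $d_0$ and $s_0$ have been left out, and each has a use.
Since $d_0d_{i+1}=d_id_0$ and $d_0s_{i+1}=s_id_0$, the map $d_0:PX\to X$ is a morphism of
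augmented simplicial modules. In particular $d_0\delta=bd_0$. Its kernel is the
\emph{loop module} $\Omega X$, again an augmented simplicial module.
The map $s_0$ defines an endomorphism $s$ of degree $+1$ of the graded module $PX$.
On $(PX)_n$, for $n\ge-1$, we have
\begin{equation}\label{eq:weyl}
\delta s=\sum_{i=0}^{n+1}q^i\,d_{i+1}s_0=\id+\sum_{i=1}^{n+1}q^i\,s_0d_i=\id+q\,s\delta .
\end{equation}

\begin{lemma}\label{paths}
For every augmented simplicial module $X$, the pair $(X,b)$ is an $N$-complex, and the
$N$-complex $(PX,\delta)$ is acyclic.
\end{lemma}

\begin{dem}
We prove that $b^N=0$ on $X_n$ by induction on $n$, for all $X$ at once. This is clear for $n<0$.
Let $n\ge0$ and $x\in X_n=(PX)_{n-1}$. The induction hypothesis for $PX$ gives $\delta^Nx=0$.
By \eqref{eq:weyl} we may use \eqref{eq:comm}, and since $[N]=0$ it gives $\delta^Nsx=0$. Therefore
\[
b^Nx=b^Nd_0sx=d_0\delta^Nsx=0.
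\]
In particular $\delta^N=0$, so $PX$ is acyclic by \eqref{eq:weyl} and Lemma~\ref{criterion}.
\end{dem}

\begin{proposition}\label{shift}
For every augmented simplicial module $X$ we have, naturally in $X$,
\begin{align}
{}_pH_n(X)&\cong{}_{N-p}H_{n-p}(\Omega X)\qquad(n\ge0),\label{eq:shift}\\
{}_pH_{-1}(X)&=H_{-1}(X).\label{eq:bottom}
\end{align}
\end{proposition}

\begin{dem}
Let $X'\subset X$ be the image of $d_0:PX\to X$. Lemmas~\ref{connect} and~\ref{paths}, applied to
\[
0\longrightarrow\Omega X\longrightarrow PX\xrightarrow{\ d_0\ }X'\longrightarrow0,
\]
give ${}_pH_n(X')\cong{}_{N-p}H_{n-p}(\Omega X)$ for all $n$.

For $n\ge0$ we have $X'_n=X_n$, because $d_0s_0=\id$. So $X'$ and $X$ have the same cycles and the
same boundaries in these degrees, which proves \eqref{eq:shift}.

For $n=-1$ we get ${}_pH_{-1}(X')=0$, because $\Omega X$ is zero in degree $-1-p$. As $N-p-1\ge0$,
this says that $b^{N-p}X_{N-p-1}=X'_{-1}=d_0X_0$, which proves \eqref{eq:bottom}.
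\end{dem}

\section{Proof of Theorem 1}

We treat an arbitrary simplicial module first. The result is due to
Dubois-Violette \cite[Theorem~4]{Dub2}.

\begin{proposition}\label{general}
For every augmented simplicial module $X$ and every $n\ge0$ we have, naturally in $X$,
\[
{}_pH_n(X)\cong
\begin{cases}
H_{2j}(X)&\text{if } n+1=jN+p,\\
H_{2j-1}(X)&\text{if } n+1=jN,\\
0&\text{if } n+1\not\equiv0,\,p\pmod N.
\end{cases}
\]
\end{proposition}

\begin{dem}
Apply \eqref{eq:shift} for as long as the degree is non-negative:
\[
{}_pH_n(X)\cong{}_{N-p}H_{n-p}(\Omega X)\cong{}_pH_{n-N}(\Omega^2X)\cong\cdots .
\]
After $2j$ steps the degree is $n-jN$, and after $2j+1$ steps it is $n-jN-p$.

If $n+1\not\equiv0,\,p\pmod N$, the first negative degree reached is less than $-1$, so the group is zero.

Otherwise we reach degree $-1$ after $m$ steps, where $m=2j+1$ in the first case and $m=2j$ in the second.
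By \eqref{eq:bottom} the group is then $H_{-1}(\Omega^mX)$. For $(N,q)=(2,-1)$,
formula \eqref{eq:shift} reads $H_i(X)\cong H_{i-1}(\Omega X)$ for $i\ge0$. Using it $m$ times gives
$H_{-1}(\Omega^mX)\cong H_{m-1}(X)$.
\end{dem}

\para{Proof of Theorem 1}
In case (a), condition (H) holds. In case (b), replace $k$ by $k/Nk$, which does not change the tensor
powers of $A$. Then $[r]=r$, and (H) holds because $N$ is prime.

Take for $X$ the Hochschild simplicial module $C(A)$, with $C_{-1}(A)=0$. For $n\ge1$, its face $d_i$
is the $i$-th term of \eqref{eq:b} without the coefficient $q^i$. Its degeneracy $s_i$ inserts $1$ after $a_i$.
Its operator $b$ is \eqref{eq:b}, so $b^N=0$ by Lemma~\ref{paths}. Moreover ${}_pH_n(X)={}_pHH_n(A)$ and
$H_n(X)=HH_n(A)$. The theorem is now Proposition~\ref{general}, since $2j=2(n-p+1)/N$ in the first
case and $2j-1=(2n+2-N)/N$ in the second.\hfill$\square$

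\para{Remark}\label{sharp}
Condition (H) is necessary for the conclusion of Theorem~1 when $A=k$. Suppose only that $b^N=0$.
On $C_n(k)=k$, for $n\ge1$, the map $b$ is multiplication by $[n+1]$. Hence
\[
{}_{N-1}HH_{r-2}(k)=k/[r]k\qquad(2\le r\le N).
\]
The theorem requires this module to be zero for $r<N$ and isomorphic to $k$ for $r=N$,
and that is exactly (H). For example, the element $q=i$ of $k=\ZZ[i]$ has order $4$ but must not
be counted as primitive, since ${}_3HH_0(k)=k/(1+i)k\neq0$.

\para{Remark}
The proof of Proposition~\ref{general} works in any $k$-linear abelian category: in
Lemmas~\ref{criterion} and~\ref{paths}, read $x$ as a morphism from an arbitrary object.
Applied to the opposite of the category of modules, it gives the cohomological version.
For a cosimplicial module $Y$ with cofaces $d^i$ and $b=\sum q^id^i$, the group
$\Ker b^{N-p}/\Img b^p$ in degree $n\ge0$ is $H^{2j}(Y)$ if $n+1=jN+p$, is $H^{2j-1}(Y)$ if $n+1=jN$,
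and is zero otherwise. Hochschild homology and cohomology with coefficients in any bimodule are special
cases of these two statements.

\begin{thebibliography}{Dub3}

\bibitem[Dub1]{Dub1} M.~Dubois-Violette,
{\it Generalized differential spaces with $d^N=0$ and the $q$-differential calculus},
arXiv:q-alg/9609012.

\bibitem[Dub2]{Dub2} M.~Dubois-Violette,
{\it $d^N=0$: generalized homology},
K-Theory 14 (1998), 371--404; arXiv:q-alg/9710021, whose numbering we follow.

\bibitem[Dub3]{Dub3} M.~Dubois-Violette,
{\it Lectures on differentials, generalized differentials and on some examples related to
theoretical physics}, arXiv:math/0005256.

\bibitem[IKM]{IKM} O.~Iyama, K.~Kato, J.~Miyachi,
{\it Derived categories of $N$-complexes}, arXiv:1309.6039.

\bibitem[Kap]{Kap} M.~M.~Kapranov,
{\it On the $q$-analog of homological algebra}, arXiv:q-alg/9611005.

\bibitem[KW]{KW} C.~Kassel, M.~Wambst,
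{\it Alg\`ebre homologique des $N$-complexes et homologie de Hochschild aux racines de l'unit\'e},
Publ.\ RIMS Kyoto Univ.\ 34 (1998), 91--114; arXiv:q-alg/9705001, whose numbering we follow.

\bibitem[May]{May} W.~Mayer,
{\it A new homology theory, I, II}, Ann.\ of Math.\ 43 (1942), 370--380 and 594--605.

\bibitem[Spa]{Spa} E.~H.~Spanier,
{\it The Mayer homology theory}, Bull.\ Amer.\ Math.\ Soc.\ 55 (1949), 102--112.

\bibitem[Wam]{Wam} M.~Wambst,
{\it Homologie cyclique et homologie simpliciale aux racines de l'unit\'e}, K-Theory 23 (2001).

\bibitem[Wei]{Wei} C.~A.~Weibel,
{\it An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
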